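\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\Lp}{(-\Delta)_p^s}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Hopf's lemma for reflections]{Hopf's lemma for reflections and symmetry for fractional $p$-Laplacian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a bounded weak solution of $\Lp u=f(u)$ which lies above its mirror image $u^*$ in a half-space, with $u\not\equiv u^*$. For $s<\frac12$ and $\frac1{1-s}<p<2$, Ye and Zhang proved that $u>u^*$. We prove, for all $s\in(0,1)$, all $p>1$ and every locally Lipschitz $f$, that $u-u^*$ moreover grows at least linearly away from the reflection hyperplane. This Hopf lemma needs no assumption on the regularity or on the critical points of $u$. For $p<\frac2{1-s}$, and so in the whole subquadratic range, the bound is locally uniform, survives small shifts and tilts of the hyperplane, and extends to a class of H\"older continuous $f$, with the optimal exponent if $p\ge2$. In this range we deduce the complete Gidas--Ni--Nirenberg theorem: symmetry, together with the strict inequality $\partial_Nu<0$ for $x_N>0$.
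\end{abstract}
\maketitle

\section{Introduction}

The moving plane method of Alexandrov and Serrin \cite{S} compares a solution $u$ with its mirror image $u^*(x)=u(x^*)$, where $x^*=(x',-x_N)$, in the half-space $\R^N_+=\{x_N>0\}$. It has three classical tools: a weak comparison principle, a strong comparison principle, and Hopf's lemma, by which $u-u^*$ leaves the hyperplane $\partial\R^N_+$ with nonzero slope. The third tool gives the second half of the theorem of Gidas--Ni--Nirenberg \cite{GNN} and Berestycki--Nirenberg \cite{BN}. A positive solution of the Dirichlet problem for $-\Delta u=f(u)$ in a symmetric convex domain is even in $x_N$, and in addition $\partial_Nu<0$ for $x_N>0$. For the $p$-Laplacian, the equation for $u-u^*$ loses its uniform ellipticity at critical points, and the standard strong comparison principle holds only away from them \cite{D}.

We study the nonlocal equation
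\begin{equation}\label{eq}
\Lp u=f(u)\quad\mbox{in }\Omega,\qquad s\in(0,1),\quad p>1.
\end{equation}
For $p=2$, comparison principles for antisymmetric functions are due to Jarohs--Weth \cite{JW} and Chen--Li--Li \cite{CLL}. Hopf lemmas on the hyperplane were proved by Li--Chen \cite{LC} and Dipierro--Poggesi--Thompson--Valdinoci \cite{DPTV}.

For $p\ne2$, Chen--Li \cite{CL} moved planes for $C^{1,1}_{loc}$ solutions, with a boundary estimate as a substitute for Hopf's lemma. Biswas--Roy--Sen \cite{BRS} obtained strong comparison principles for $p>2$, and the symmetry of $C^1$ solutions in strictly convex domains. Ye--Zhang \cite{YZ}, using a barrier of Jarohs \cite{J}, treated bounded continuous weak solutions of
\begin{equation}\label{ineq}
\Lp u-\Lp u^*\ge V(x)(u-u^*)\ \mbox{ in }U\subset\R^N_+,\qquad u\ge u^*\ \mbox{ in }\R^N_+,
\end{equation}
with $V\in L^\infty_{loc}(U)$. For $s<\frac12$ and $\frac1{1-s}<p<2$ they showed that $u\equiv u^*$ or $u>u^*$ in $U$ \cite[Theorem 1.3]{YZ}, and they derived symmetry \cite[Theorem 1.5]{YZ}. Xu--Yang \cite{XY} proved radial symmetry and non-strict monotonicity in a ball for all $s$ and $1<p\le2$, when $f$ is Lipschitz and $f(0)\ge0$. Li--Wang \cite{LW} have since proved the strong comparison principle for two ordered solutions of $\Lp u=0$, for all $s$ and $p$.

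These comparison principles give no rate of separation. To our knowledge, Hopf's lemma on the hyperplane has remained unknown for general weak solutions when $p\neq2$. We prove it for all $N\ge1$, $s$ and $p$, in the following setting.
\begin{itemize}
\item[(H)] $\Omega\subset\R^N$ is open and invariant under $x\mapsto x^*$. The function $u\in W^{s,p}_{loc}(\Omega)\cap L^\infty(\R^N)$ is a weak solution of \eqref{eq}, $u\ge u^*$ a.e.\ in $\R^N_+$, and $u\not\equiv u^*$.
\end{itemize}

\begin{theorem}\label{T1}
Let $s\in(0,1)$, $p>1$ and $f\in C^{0,1}_{loc}(\R)$, and assume {\rm(H)}. Then $u>u^*$ in $\Omega\cap\R^N_+$, and
\begin{equation}\label{hopf}
\liminf_{r\to0^+}\frac{(u-u^*)(x_0+re_N)}{r}>0\qquad\mbox{for every }x_0\in\Omega\cap\partial\R^N_+.
\end{equation}
\end{theorem}

The linear rate is optimal, as any differentiable solution shows. Our second result makes it uniform and extends it to all nearby hyperplanes.

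\begin{theorem}\label{T2}
Let $s\in(0,1)$ and $p>1$. Assume {\rm(H)} and one of the following:
\begin{itemize}
\item[(a)] $f\in C^{0,\beta}_{loc}(\R)$ with $\frac{\max\{1,p-1\}}{1+sp}<\beta\le1$;
\item[(b)] $f\in C^{0,1}_{loc}(\R)$, and either $u\in C^1(\Omega)$ or $f$ is nonincreasing.
\end{itemize}
Then for each $\Omega'\Subset\Omega$ there is $c>0$ such that
\[
u(x)-u(y)\ge c|x-y|
\]
for all $x,y\in\Omega'$ with $x_N>y_N$, $|x_N+y_N|\le c$ and $|x'-y'|\le c(x_N-y_N)$. In particular, $u-u^*\ge cx_N$ locally uniformly in $\Omega\cap\{x_N\ge0\}$, and each point of $\Omega\cap\partial\R^N_+$ has a neighborhood where $\partial_Nu\ge c>0$ as a distribution.
\end{theorem}

Locally Lipschitz functions satisfy (a) whenever $p<\frac2{1-s}$, in particular for all $s$ when $p\le2$. Both theorems concern the equation \eqref{eq}, which is the case needed for moving planes, rather than the inequality \eqref{ineq}. This is unavoidable, and so is some regularity of $f$.

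\begin{proposition}\label{P}
Let $N\ge1$ and $s\in(0,1)$.
\begin{itemize}
\item[(i)] Let $1<p<2$. If $\gamma>1$ is close to $1$, then $u=\min\{(x_N)_+,1\}^\gamma$ satisfies \eqref{ineq} with $V=0$ in a half-ball $U=B_r\cap\R^N_+$, while \eqref{hopf} fails.
\item[(ii)] Let $1<p<\frac2{1-s}$ and $0<\beta<\frac{p-1}{1+sp}$. There are $f\in C^{0,\beta}(\R)$, $\Omega$ and $u$ satisfying {\rm(H)} for which \eqref{hopf} fails.
\end{itemize}
\end{proposition}

By (i), no argument based only on \eqref{ineq} can prove \eqref{hopf}. We therefore reverse the usual order: we first show that the hyperplane can be shifted and tilted locally, and then deduce Hopf's lemma. Both steps use the doubling of variables of Ishii--Lions \cite{IL}, which Biswas--Topp \cite{BT} applied to upper bounds for $\Lp$. In the first step we couple the two points by an almost conformal map, in the spirit of Caffarelli's sup-convolutions with variable radius \cite{C}. The error is then linear in the displacement of the hyperplane, however singular the operator is, and it is absorbed by comparing differently tilted reflections. In the second step a convex penalization gives a lower bound for difference quotients.

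As an application we obtain both halves of the Gidas--Ni--Nirenberg theorem, with no condition on $\partial\Omega$ or on the sign of $f$.

\begin{theorem}\label{T3}
Let $s\in(0,1)$, $1<p<\frac2{1-s}$, and let $f$ satisfy {\rm(a)}. Let $\Omega$ be a bounded open set which is convex in the direction $e_N$ and invariant under $x\mapsto x^*$. If $u\in W^{s,p}_0(\Omega)\cap L^\infty(\Omega)$ is a nontrivial nonnegative weak solution of \eqref{eq}, then $u>0$ in $\Omega$, $u=u^*$, and
\[
\partial_Nu\le-c(\Omega')<0\quad\mbox{as a distribution in every open }\Omega'\Subset\Omega\cap\R^N_+.
\]
\end{theorem}

\begin{corollary}\label{Cor}
Suppose in addition that $\Omega$ is convex and symmetric in every coordinate direction. Then $u$ has no critical point in $\Omega\setminus\{0\}$. If $\Omega=B_R$, then $u$ is radial and $u'(r)<0$ at every $r\in(0,R)$ where the derivative exists.
\end{corollary}

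\begin{remark}
By Proposition \ref{P}(ii), the threshold in {\rm(a)} cannot be lowered when $2\le p<\frac2{1-s}$. For $p<2$ we leave the exponents $\frac{p-1}{1+sp}\le\beta\le\frac1{1+sp}$ open. For $p\ge\frac2{1-s}$ we do not know whether \eqref{hopf} is locally uniform in $x_0$ without {\rm(b)}.
\end{remark}

Section \ref{S2} collects notation and auxiliary results. Section \ref{S3} contains the weak comparison principle for nearby hyperplanes. Theorems \ref{T1} and \ref{T2} and Proposition \ref{P} are proved in Section \ref{S4}, and Theorem \ref{T3} in Section \ref{S5}.

\section{Preliminaries}\label{S2}
\subsection{Notations and definitions}
Constants $c,C>0$ may depend on $N,s,p,f,u$ and on fixed sets and cut-off functions. If $N=1$, primed variables are absent.
\begin{itemize}
\item $\cP(a)=|a|^{p-2}a$, $\ \mu=\min\{1,p-1\}$, $\ \bar\mu=\max\{1,p-1\}$, $\ K(h)=2|h|^{-N-sp}$.
\item A \emph{pair} is a couple $(x,y)$ of points with $d:=x_N-y_N>0$. We attach to it
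\[
t=|x-y|,\quad z=\frac{x+y}2,\quad \theta=\frac{x'-y'}{d},\quad \nu=\frac{x-y}t,\quad \hat x=\Big(z',\frac d2\Big).
\]
Thus $y=x^*$ exactly when $z_N=0$ and $\theta=0$.
\item Given a pair, $\ell(\xi)=(\xi-z)\cdot\nu$, and $\bar\xi=\xi-2\ell(\xi)\nu$ is the reflection exchanging $x$ and $y$. We also put $X(h)=u(x+h)-u(x)$ and $Y(h)=u(y+h)-u(y)$.
\end{itemize}
A weak solution of $\Lp u=g$ in $\Omega$ satisfies
\[
\langle\Lp u,\varphi\rangle:=\frac12\iint_{\R^{2N}}\cP(u(x)-u(y))(\varphi(x)-\varphi(y))K(x-y)\dd x\dd y=\int_\Omega g\varphi\dd x
\]
for all $\varphi\in W^{s,p}(\R^N)$ with compact support in $\Omega$. In Theorem \ref{T3}, as in \cite{YZ}, $W_0^{s,p}(\Omega)$ consists of the functions of $W^{s,p}(\R^N)$ vanishing a.e.\ outside $\Omega$, and all of them are test functions.

Let $\chi(h)=c(1-|h|^2)_+^3$, normalized so that $K(h)=\int_0^\infty\chi(h/R)R^{-N-sp-1}\dd R$. We define
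\begin{gather*}
K_r(h)=\int_r^\infty\chi\Big(\frac hR\Big)\frac{\dd R}{R^{N+sp+1}},\qquad F_r(x,a)=\int_{\R^N}\cP(u(\xi)-a)K_r(\xi-x)\dd\xi,\\
T(x,r)=1+\int_r^\infty\big(\osc_{B_R(x)}u\big)^{p-1}\frac{\dd R}{R^{1+sp}}.
\end{gather*}
Then $K_r=K$ outside $B_r$, and $\|D^jK_r\|_{L^1}\le Cr^{-j-sp}$ for $j\le2$. Both $K_r$ and $K_r-K_{r'}$, for $r<r'$, are radially nonincreasing. For a pair we have $|\xi-y|^2-|\xi-x|^2=2t\ell(\xi)$, hence
\begin{equation}\label{chi}
\chi\Big(\frac{\xi-x}R\Big)-\chi\Big(\frac{\xi-y}R\Big)\ge\frac{c\,t\,\ell(\xi)}{R^2}\qquad\mbox{if }\ell(\xi)\ge0,\ |\xi-y|\le\frac R2.
\end{equation}

\subsection{Some preliminary lemmas}
The first lemma is elementary.

\begin{lemma}\label{L1}
For $a\in\R$ and $e>0$, the difference $\cP(a+e)-\cP(a)$ is comparable to $(|a|+e)^{p-2}e$. Consequently, if $|a|,e\le M$ and $0<\sigma\le1$, then
\begin{gather*}
cM^{p-1}(e/M)^{\bar\mu}\le\cP(a+e)-\cP(a)\le CM^{p-1}(e/M)^{\mu},\\
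\cP(a+\sigma e)-\cP(a)\le C\sigma^\mu\big(\cP(a)-\cP(a-e)\big).
\end{gather*}
Moreover, $t+e\,t^{-q}\ge e^{1/(1+q)}$ for all $t,e,q>0$.
\end{lemma}

Next we recall the interior H\"older estimate, from \cite[Theorem 1.4]{BLS} for $p\ge2$ and \cite[Theorem 1.2]{GL} for $p<2$. The form below is obtained by subtracting a constant and covering.

\begin{lemma}\label{L2}
Let $v\in L^\infty(\R^N)$ be a weak solution of $\Lp v=g$ in $B_{3R}(x)$, and $0<\gamma<\min\{1,\frac{sp}{p-1}\}$. Then, with $C=C(N,s,p,\gamma)$,
\[
\big(R^\gamma[v]_{C^\gamma(B_R(x))}\big)^{p-1}\le CR^{sp}\Big(\|g\|_{L^\infty(B_{3R}(x))}+\int_R^\infty\big(\osc_{B_\tau(x)}v\big)^{p-1}\frac{\dd\tau}{\tau^{1+sp}}\Big).
\]
\end{lemma}

So we take solutions to be continuous in $\Omega$. The choice $\gamma=s$ is always allowed. If $B_{3R}(x)\subset\Omega$, it gives
\begin{equation}\label{hol}
|u(\xi)-u(\xi_1)|\le C\big(|\xi-\xi_1|/R\big)^{s}\big(R^{sp}\,T(x,R)\big)^{\frac1{p-1}}\qquad\mbox{for }\xi,\xi_1\in B_R(x).
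\end{equation}

We say that $v$ is \emph{touched from below} at $x$ if $v-\varphi$ has a local minimum at $x$ for some $\varphi\in C^2$, where for $p<2$ we require that $\nabla\varphi(x)\neq0$ or that $\varphi$ is constant. Touching from above is defined symmetrically.

\begin{lemma}\label{L3}
Let $v\in L^\infty(\R^N)$ be a weak solution of $\Lp v=g$ near $x$, with $g$ continuous. If $v$ is touched from below at $x$, then
\[
\limsup_{\delta\to0}\int_{|h|>\delta}\cP(v(x+h)-v(x))K(h)\dd h\le-g(x).
\]
If $v$ is touched from above at $x$, the lower limit of this integral is at least $-g(x)$.
\end{lemma}

This is the statement that continuous weak solutions are viscosity solutions, see \cite{KKL} and \cite[Proposition 1.3]{BT}, combined with the fact that the principal value of the test function over $B_\delta(x)$ tends to $0$ with $\delta$ \cite{KKL}. A constant $\varphi$ is replaced by the admissible test function $\varphi\mp|\cdot-x|^j$ with $j$ large.

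The hypothesis $u\not\equiv u^*$ enters through the next lemma.

\begin{lemma}\label{L4}
Assume {\rm(H)} and let $\Omega'\Subset\Omega$. There are $c_*,C>0$ such that, for all pairs in $\Omega'$ with $|\theta|\le1$, all $|a|\le\|u\|_\infty$ and all $0<r\le1$,
\[
F_r(x,a)-F_r(y,a)\ge t\big(c_*-Cr^{-2-sp}(|z_N|+|\theta|)\big).
\]
\end{lemma}

\begin{proof}
There is a compact set $E\subset\R^N_+$ of positive measure on which $u-u^*\ge c$. By \eqref{chi} for large $R$,
\[
F_r(\hat x,a)-F_r(\hat x^*,a)=\int_{\R^N_+}\big[\cP(u-a)-\cP(u^*-a)\big]\big[K_r(\xi-\hat x)-K_r(\xi-\hat x^*)\big]\dd\xi\ge cd.
\]
Next, $F_r(x,a)-F_r(y,a)=d\int_{-1/2}^{1/2}\nabla F_r\big(z+\tau d\,(\theta,1),a\big)\cdot(\theta,1)\dd\tau$. Replacing $z_N$ and $\theta$ by $0$ in this formula gives the previous difference. The bounds on $\|D^jK_r\|_{L^1}$ finish the proof.
\end{proof}

Finally, we record a standard decomposition, see for instance \cite{XY}. Put
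\begin{align*}
\mathcal A(x,y)&=\cP(u(x)-u(y))-\cP(u^*(x)-u^*(y)),\\
\mathcal B(x,y)&=\big[\cP(u(x)-u(y))-\cP(u^*(x)-u(y))\big]+\big[\cP(u(x)-u^*(y))-\cP(u^*(x)-u^*(y))\big].
\end{align*}
Note that $\mathcal A$ is antisymmetric and $\mathcal B(x,y)=\mathcal A(x,y)+\mathcal A(x,y^*)$. So for a test function $\varphi\ge0$ vanishing outside $\R^N_+$, symmetrizing in $(x,y)$ gives
\begin{multline}\label{id}
\langle\Lp u-\Lp u^*,\varphi\rangle=\iint_{\R^N_+\times\R^N_+}\mathcal A\,(\varphi(x)-\varphi(y))_+\big[K(x-y)-K(x-y^*)\big]\dd x\dd y\\
+\iint_{\R^N_+\times\R^N_+}\mathcal B\,\varphi(x)K(x-y^*)\dd x\dd y.
\end{multline}
We use this only when $\supp\varphi\Subset\R^N_+$ or when both integrands are nonpositive. In these cases the splitting is legitimate.

\section{Weak comparison principle for nearby hyperplanes}\label{S3}

In Sections \ref{S3} and \ref{S4} we assume (H) and $f\in C^{0,\beta}_{loc}(\R)$ for some $\beta\in(0,1]$. We first estimate the cost of coupling two points by an almost conformal map.

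\begin{lemma}\label{L5}
Let $O$ be an orthogonal matrix, $0<b\le\frac1{10}$ and $B_{9r}(x)\cup B_{9r}(y)\subset\Omega$. Let $G=G(h,\eta)\in C^2(\overline B_{2r}\times\overline B_{2r})$ satisfy
\begin{equation}\label{G}
G(0,0)=0,\qquad|\nabla_hG(0,0)|\le|\nabla_\eta G(0,0)|=1,\qquad|D^2G|\le\frac1{3r}.
\end{equation}
Suppose that $u$ is touched from below at $x$ and from above at $y$, and that $Y(Oh+b\eta)\le X(h)$ whenever $G(h,\eta)\le0$. Then
\[
F_r(x,u(x))-F_r(y,u(y))\le f(u(y))-f(u(x))+Cb\,T(y,r).
\]
\end{lemma}

\begin{proof}
Let $e=\nabla_\eta G(0,0)$ and $q=\nabla_hG(0,0)$. There is a matrix $S$, equal to a rotation times a factor $\varrho>0$, with $S^TO^Te=O^Te-bq$ and $|S-I|\le b$. Indeed, take a complex multiplication in a plane containing $O^Te$ and $q$, and multiplication by its modulus on the orthogonal complement ($S$ is a scalar if $N=1$). Put
\[
\eta(h)=b^{-1}O(S-I)h-\frac{|h|^2}re,\qquad\Phi(h)=Oh+b\eta(h)=OSh-\frac{b|h|^2}re.
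\]
For $|h|\le r$ we have $|\eta(h)|\le2|h|$ and $q\cdot h+e\cdot\eta(h)=-|h|^2/r$. Taylor's formula gives $G(h,\eta(h))\le0$, so $Y\circ\Phi\le X$ in $B_r$.

The map $\Phi$ is a diffeomorphism on $B_{2r}$, and $B_r\subset\Phi(B_{2r})\subset B_{3r}$. Both $|\Phi(h)|/(\varrho|h|)$ and $|\det D\Phi(h)|/\varrho^N$ equal $1+O(b|h|/r)$. So the kernel $J=K-K_r$, which vanishes outside $B_r$, satisfies
\[
\big|J(h)-\varrho^{sp}J(\Phi(h))|\det D\Phi(h)|\big|\le Cb\Big(\frac{|h|}rK(h)+r^{-N-sp}\Big)\le Cb\frac{|h|}rK(h)\quad\mbox{in }B_{2r}.
\]
By \eqref{hol}, $|Y(h)|^{p-1}\le C(|h|/r)^{s(p-1)}r^{sp}T(y,r)$ in $B_{3r}$. Since $s(p-1)+1-sp=1-s>0$, a change of variables yields
\[
\int_{\R^N\setminus B_\delta}\cP(X)J\dd h\ge\varrho^{sp}\int_{\R^N\setminus\Phi(B_\delta)}\cP(Y)J\dd h-Cb\,T(y,r).
\]
The sets $\Phi(B_\delta)$ and $B_{\varrho\delta}$ differ within a shell of width $O(\delta^2)$, which contributes $O(\delta^{1-s})$. Letting $\delta\to0$ and using Lemma \ref{L3}, we get
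\[
-f(u(x))-F_r(x,u(x))\ge-\varrho^{sp}\big(f(u(y))+F_r(y,u(y))\big)-Cb\,T(y,r).
\]
It remains to note that $|\varrho-1|\le b$ and $|f(u(y))|+|F_r(y,u(y))|\le CT(y,r)$.
\end{proof}

We now localize. Fix $\zeta\in C_c^\infty(\Omega)$, even in $x_N$, with $0\le\zeta\le1$. Let $\psi=\zeta^n$ for a large integer $n$. For pairs with $\zeta(\hat x)>0$ define
\[
\rho(x,y)=\frac{\lambda}{\psi(\hat x)},\qquad\lambda=\Big(z_N^2+\big|\theta+z_N\nabla'\log\psi(\hat x)\big|^2\Big)^{1/2}.
\]
Thus $\rho$ is a weighted distance between $\partial\R^N_+$ and the bisecting hyperplane of the pair. For small $\Lambda>0$, let $\mathcal D$ be the set of pairs with $\zeta(\hat x)>0$ and $\rho\le2\Lambda$. On $\mathcal D$ we have $\lambda\le2\Lambda$ and $\zeta(\hat x)\ge\lambda^{1/n}$. Hence $|z_N|+|\theta|\le C\lambda^{1-1/n}$, and $x,y$ lie in a fixed compact subset of $\Omega$. Since $u(\hat x)\ge u(\hat x^*)$, \eqref{hol} gives
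\begin{equation}\label{W}
u(y)-u(x)\le C\min\{t,\lambda^{1-1/n}\}^s\qquad\mbox{on }\mathcal D.
\end{equation}

Given a pair in $\mathcal D$ with $\lambda>0$, we put $R_0=\lambda^{s\beta/(3+sp)}$. We write $A\preceq B$ if $A\le C\lambda^{-j/n}B$, where $j$ depends only on $N,s,p$, and $C$ is independent of the pair and of $\Lambda$. This notation is used finitely many times. So we can fix $n$ so large that each quantity shown below to be $\preceq$ a positive power of $\lambda$ tends to $0$ as $\Lambda\to0$.

\begin{lemma}\label{L6}
Let $\Lambda$ be small, $(x,y)\in\mathcal D$, $\rho_0=\rho(x,y)>0$ and $Oh=h-2(h\cdot\nu)\nu$.
\begin{itemize}
\item[(i)] There are $0<r\le\min\{t,\lambda^{1/n}\}$ and $b>0$, with $t\preceq r$ and $b\preceq\lambda t$, such that a positive multiple $G$ of $\rho^2(x+h,y+Oh+b\eta)-\rho_0^2$ satisfies \eqref{G}. Moreover $\nabla_x\rho\ne0$ and $\nabla_y\rho\ne0$ at $(x,y)$.
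\item[(ii)] We have $\rho(\xi,\bar\xi_1)\le(1+R^{1/3})\rho_0$ whenever
\begin{equation}\label{adm}
t\le R\le3R_0,\qquad\xi\in B_{2R}(z),\qquad\ell(\xi)>0,\qquad|\xi_1-\xi|\le\lambda R^{1/2}\ell(\xi).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
In this proof $t,d,\lambda$ and the subscript $0$ refer to $(x,y)$. Within distance $c\lambda^{1/n}$ of $\hat x_0$, the function $\psi$ is comparable to $\psi_0=\psi(\hat x_0)$, and the derivatives of $\log\psi$ of orders $1,2,3$ are $\preceq1$. As $\zeta$ is even, $|\partial_N\log\psi(\hat x_0)|\preceq t$. Let $v=\nabla'\log\psi(\hat x_0)$.

(i) Consider the pairs $(x+th,\,y+tOh+\lambda t^2\eta)$ with $|h|,|\eta|\le c\lambda^{1/n}$. Denote by $\mathcal O$ any function of $(h,\eta)$ whose $C^2$ norm is $\preceq1$. For $\eta=0$ the bisecting hyperplane does not change. Therefore
\begin{gather*}
\theta=\theta_0+\lambda t\,\mathcal O,\qquad z_N=z_{0,N}-\theta_0\cdot(z'-z'_0)+\lambda t^2\mathcal O,\\
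z'-z_0'=t\,\mathcal O,\qquad\psi_0/\psi=1-v\cdot(z'-z_0')+t^2\mathcal O.
\end{gather*}
Write $\rho^2/\rho_0^2=A^2+|B|^2$, where $A=\frac{\psi_0}{\lambda\psi}z_N$ and $B=\frac{\psi_0}{\lambda\psi}(\theta+z_N\nabla'\log\psi)$. Then $A_0^2+|B_0|^2=1$ and
\[
A=A_0-B_0\cdot(z'-z_0')+t^2\mathcal O,\qquad B=B_0+t\,\mathcal O.
\]
It follows that $\rho^2/\rho_0^2=1+t(t+|B_0|)\mathcal O$.

Up to errors $\preceq\lambda t^2|\eta|$, caused by the motion of $\hat x$, the derivatives of $A$ and $B$ at the origin in the direction $(0,\eta)$ are
\[
\tfrac12t^2\eta_N\qquad\mbox{and}\qquad\tfrac{t^2}d(\eta_N\theta_0-\eta')+\tfrac12t^2\eta_Nv.
\]
For a suitable $\eta$ with $|\eta|\preceq1$ they equal $t^2\sgn A_0$ and $tB_0/|B_0|$ (read as $0$ if $B_0=0$). Since $|A_0|+|B_0|\ge1$, this gives $t(t+|B_0|)\preceq|\nabla_\eta(\rho^2/\rho_0^2)(0,0)|$.

Hence $G_1=(\rho^2-\rho_0^2)/|\nabla_\eta\rho^2(0,0)|$ satisfies $\|G_1\|_{C^2}\le M$ for some $M\preceq1$. We may take $M\ge C\lambda^{-1/n}$ with $C$ large. Then \eqref{G} holds for
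\[
G(h,\eta)=\frac tMG_1\Big(\frac ht,\frac{M\eta}t\Big),\qquad b=M\lambda t,\qquad r=\frac t{3M^2}.
\]
Finally, \eqref{G} implies $\nabla_y\rho\neq0$ and $|\nabla_x\rho+O\nabla_y\rho|\le b|\nabla_y\rho|$. So $\nabla_x\rho\ne0$.

(ii) The vector $\xi-\bar\xi_1$ differs from $2\ell(\xi)\nu$ by at most $\lambda R^{1/2}\ell(\xi)$. So on passing from $(x,y)$ to $(\xi,\bar\xi_1)$, the quantity $\theta$ changes by at most $C\lambda R^{1/2}$, $z_N$ by at most $C(|\theta_0|+\lambda)R\preceq\lambda R$, and $\hat x$ by at most $CR$. Thus $|\rho/\rho_0-1|\preceq R^{1/2}\preceq R_0^{1/6}R^{1/3}$.
\end{proof}

For $p>2$ and $x\in\Omega$ we put
\[
\mathcal N(x)=(p-1)\int_{\R^N}|u(\xi)-u(x)|^{p-2}K(\xi-x)\dd\xi\in[0,\infty].
\]
By Fatou's lemma, $\mathcal N$ is lower semicontinuous. Besides (a) and (b), we consider the condition
\begin{itemize}
\item[(c)] $p>2$, $f$ is $L$-Lipschitz on $[-\|u\|_\infty,\|u\|_\infty]$, and $\mathcal N>L$ on $\supp\zeta\cap\partial\R^N_+$.
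\end{itemize}

\begin{proposition}\label{weak}
If {\rm(a)}, {\rm(b)} or {\rm(c)} holds, there is $\Lambda>0$ such that $u(x)\ge u(y)$ for all pairs with $\zeta(\hat x)>0$ and $\rho(x,y)\le\Lambda$.
\end{proposition}

\begin{proof}
Suppose not, and let $\Lambda\to0$. For each $\Lambda$, some pair with $\rho\le\Lambda$ has $u(y)-u(x)=2\e>0$. Fix $k\ge3$ with $k\mu/6\ge2+sp$, and let $\Theta(\tau)=(\tau-1)_+^k+\e\tau$. By \eqref{W}, the function
\[
u(y)-u(x)-\Theta\big(\rho(x,y)/\Lambda\big)
\]
attains a positive maximum on $\mathcal D$, at a pair $(x,y)$ with $\rho_0=\rho(x,y)>0$. Put $W=u(y)-u(x)$ and $\tau_0=\rho_0/\Lambda$. Then $\Theta(\tau_0)<W\preceq\lambda^s$, so $\tau_0\le\frac32$.

Take $r$ and $b$ from Lemma \ref{L6}(i). Since $\Theta'>0$, maximality shows that Lemma \ref{L5} applies. It gives
\begin{equation}\label{up}
I:=F_r(x,u(x))-F_r(y,u(y))\le f(u(y))-f(u(x))+Cb\,T(y,r).
\end{equation}

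Suppose first that $t>R_0$. As $F_r$ decreases in its second variable, Lemma \ref{L4} gives $I\ge(c_*-o(1))t$. The right side of \eqref{up} is bounded above by a quantity $\preceq\lambda^{s\beta}+\lambda tR_0^{-sp}$, which is $o(t)$. This is impossible, so $t\le R_0$.

Set
\[
g_0=\cP(u-u(x)),\qquad g_1=\cP(u-u(y)),\qquad H=g_0-g_1>0,\qquad\Gamma(\xi)=g_0(\xi)-g_1(\bar\xi).
\]
For $0<\sigma\le1$, Young's inequality and $\Theta(\tau_0)<W$ give
\[
\Theta((1+\sigma)\tau_0)-\Theta(\tau_0)\le\sigma\e\tau_0+C\sigma(\tau_0-1)_+^{k-1}+C\sigma^k\le C\big(\sigma^{1/2}W+\sigma^{k/2}\big).
\]
Under \eqref{adm}, Lemma \ref{L6}(ii) and maximality thus yield
\[
u(\bar\xi_1)-u(y)\le u(\xi)-u(x)+C(R^{1/6}W+R^{k/6}).
\]
By Lemma \ref{L1},
\begin{equation}\label{slack}
g_1(\bar\xi_1)\le g_0(\xi)+C\big(R^{\mu/6}H(\xi)+R^{2+sp}\big)\qquad\mbox{whenever \eqref{adm} holds.}
\end{equation}

\smallskip\noindent{\bf Estimate on $I$.}
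Let $J=K_r-K_{R_0}$, $J_x=J(\cdot-x)$, $J_y=J(\cdot-y)$ and $\langle\xi\rangle=t+|\xi-z|$. Reflecting $\{\ell<0\}$ onto $\{\ell>0\}$, we find
\[
I=F_{R_0}(x,u(x))-F_{R_0}(y,u(x))+\int_{\R^N}H\big[K_{R_0}(\xi-y)+\min\{J_x,J_y\}\big]\dd\xi+\int_{\{\ell>0\}}\Gamma\,(J_x-J_y)\dd\xi.
\]
The first difference is at least $(c_*-o(1))t$ by Lemma \ref{L4}. The square bracket is at least $2\langle\xi\rangle^{-N-sp}$, because $|\xi-x|$, $|\xi-y|$ and $r$ are at most $\langle\xi\rangle$. Define
\[
\mathcal H=2\int_{\R^N}\frac{H(\xi)}{\langle\xi\rangle^{N+sp}}\dd\xi,\qquad\mathcal E=c_*t+\mathcal H+\int_{\{\ell>0\}}\Gamma_+(J_x-J_y)\dd\xi.
\]
On $\{\ell>0\}$ the function $J_x-J_y\ge0$ vanishes unless $\langle\xi\rangle\le3R_0$, and it is $\preceq t\langle\xi\rangle^{-N-sp-1}$. This follows from $J\le Cr^{-N-sp}$ if $|\xi-z|\le2t$, and from the mean value theorem otherwise. By \eqref{slack} with $\xi_1=\xi$ and $R=\langle\xi\rangle$,
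\[
\int_{\{\ell>0\}}\Gamma_-(J_x-J_y)\dd\xi\preceq R_0^{\mu/6}\mathcal H+R_0t.
\]
Consequently
\begin{equation}\label{low}
I\ge(1-o(1))\,\mathcal E.
\end{equation}

\smallskip\noindent{\bf Estimate on $T$.}
We show that $\mathcal E$ controls $T:=T(z,t)$. Let $t\le R\le R_0/6$, and put
\[
\delta=R^{\frac1{4(N+2)}},\qquad D=B_{2R}(z)\cap\{\ell>\delta R\},\qquad Q(\xi)=\Gamma_+(\xi)+H(\xi)+H(\bar\xi)+R^{2+sp}.
\]
By \eqref{chi} on the scales between $5R$ and $6R$, we have $J_x-J_y\ge ct\delta R^{-N-sp-1}$ on $D$. Hence
\begin{equation}\label{Q}
R^{-N}\int_DQ\dd\xi\le C\delta^{-1}R^{1+sp}\,\mathcal E/t.
\end{equation}
Observe that $g_0(\xi)-g_0(\bar\xi)=\Gamma(\xi)-H(\bar\xi)$ and $g_0(\xi_1)=\Gamma(\xi_1)+g_1(\bar\xi_1)$. So for $\xi,\xi_1\in D$ with $|\xi-\xi_1|\le\lambda\delta R^{3/2}$, \eqref{slack} gives
\[
|g_0(\xi)-g_0(\bar\xi)|\le CQ(\xi),\qquad|g_0(\xi)-g_0(\xi_1)|\le C\big(Q(\xi)+Q(\xi_1)\big).
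\]
The set $D$ is convex. Any two balls of radius $\delta R$ in $D$ are thus joined within $D$ by at most $C/(\lambda\delta R^{1/2})$ translations of length at most $\lambda\delta R^{3/2}$. By \eqref{Q}, the mean values of $g_0$ over all such balls and over their mirror images differ by at most
\[
\frac C{\lambda\delta R^{1/2}}\,(\delta R)^{-N}\int_DQ\dd\xi\le CR^{sp+1/4}\frac{\mathcal E}{\lambda t}.
\]
For each $\xi\in B_R(z)$, one of these balls or mirror images lies in $B_{3\delta R}(\xi)$. By \eqref{hol} and Lemma \ref{L1}, $g_0(\xi)$ differs from the corresponding mean value by at most $C\delta^{s\mu}R^{sp}T$. Since $g_0(x)=0$, we obtain
\[
R^{-sp}\big(\osc_{B_R(z)}u\big)^{p-1}\le CR^{-sp}\osc_{B_R(z)}g_0\le CR^{\frac{s\mu}{4(N+2)}}T+CR^{1/4}\frac{\mathcal E}{\lambda t}.
\]
We integrate with respect to ${\rm d}R/R$, and use the boundedness of $u$ for $R>R_0/6$. The term containing $T<\infty$ is absorbed, and $T\le CR_0^{-sp}+CR_0^{1/4}\mathcal E/(\lambda t)$. As $T(y,r)\preceq T$,
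\begin{equation}\label{bT}
b\,T(y,r)\preceq\big(\lambda R_0^{-sp}+R_0^{1/4}\big)\mathcal E,\qquad\mbox{so that}\quad b\,T(y,r)=o(\mathcal E).
\end{equation}

\smallskip\noindent{\bf Conclusion.}
From \eqref{up}, \eqref{low} and \eqref{bT} we get
\begin{equation}\label{fin}
c_*t+\mathcal H\le(1+o(1))\big(f(u(y))-f(u(x))\big),\qquad W\to0.
\end{equation}
By Lemma \ref{L1}, $\mathcal H\ge cW^{\bar\mu}t^{-sp}$, so the left side is at least $cW^{\bar\mu/(1+sp)}$. This contradicts (a).

Under (b) or (c), \eqref{fin} forces $t\le CW\to0$. Along a subsequence, $x$ and $y$ converge to some $x_0\in\supp\zeta\cap\partial\R^N_+$. If $f$ is nonincreasing, \eqref{fin} is absurd. If $u\in C^1(\Omega)$, then $W/t\to-\partial_Nu(x_0)\le0$, contradicting $t\le CW$. Under (c), Fatou's lemma gives $\liminf\mathcal H/W\ge\mathcal N(x_0)>L$, contradicting \eqref{fin}.
\end{proof}

\section{Strong comparison principle and Hopf's lemma}\label{S4}

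Once the inequality $u(x)\ge u(y)$ is known on an open set of pairs, its strictness is easy.

\begin{lemma}\label{L7}
Let $(x,y)$ be a pair in $\Omega$ such that $u(x_1)\ge u(y_1)$ for all nearby pairs, and $F_r(x,u(x))>F_r(y,u(x))$ for all small $r$. Then $u(x)>u(y)$. In particular, $u>u^*$ in $\Omega\cap\R^N_+$ if {\rm(a)} holds or $f\in C^{0,1}_{loc}$.
\end{lemma}

\begin{proof}
If $u(x)=u(y)=a$, then $x$ is a local minimum point of $u$ and $y$ is a local maximum point. Lemma \ref{L3} gives $F_r(x,a)\le-f(a)\le F_r(y,a)$ for small $r$, a contradiction.

Given $x\in\Omega\cap\R^N_+$, choose $\zeta$ with $\zeta(x)>0$ and $\supp\zeta\cap\partial\R^N_+=\varnothing$. Then (a) or (c) holds. By Proposition \ref{weak} and Lemma \ref{L4}, the first assertion applies to $(x,x^*)$.
\end{proof}

\begin{proposition}\label{lin}
Let $0\in\Omega$ and $\zeta(0)>0$, and assume {\rm(a)}, {\rm(b)} or {\rm(c)}. There is $c>0$ such that $u(x)-u(y)\ge ct$ for all pairs with $|z|,|\theta|,t\le c$.
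\end{proposition}

\begin{proof}
By Proposition \ref{weak}, there is $r_0\in(0,1)$ with $B_{4r_0}\Subset\Omega$ and
\begin{equation}\label{M}
u(x)\ge u(y)\quad\mbox{for all pairs in $B_{4r_0}$ with }|\theta|\le2r_0.
\end{equation}
Let $\mathcal D_1$ be the set of pairs with $|z|,|\theta|,t\le r_1$. We fix $r_1\le r_0$ so small that Lemma \ref{L4} gives $F_{r_0}(x,a)-F_{r_0}(y,a)\ge c_*t/2$ on $\mathcal D_1$. For such a pair and $r\le r_0$, put $I_0=F_r(x,u(x))-F_r(y,u(x))$ and $g_0=\cP(u-u(x))$. Then
\[
I_0\ge\frac{c_*t}2+\int_r^{r_0}\!\!\int_{\{\ell>0\}}\big[g_0(\xi)-g_0(\bar\xi)\big]\Big[\chi\Big(\frac{\xi-x}R\Big)-\chi\Big(\frac{\xi-y}R\Big)\Big]\dd\xi\frac{\dd R}{R^{N+sp+1}}.
\]
The integrand is nonnegative by \eqref{M}. So $I_0\ge c_*t/2$, and $u(x)>u(y)$ on $\mathcal D_1$ by Lemma \ref{L7}.

Let $\omega(R)=\osc_{B_R(z)}u$. If $c_1=c_1(r_0)$ is small, $\xi\in B_{c_1R}(z+\frac R4\nu)$ and $\xi_1\in B_{c_1R}(z)$, then \eqref{M} gives $u(\xi)\ge u(\xi_1)\ge u(\bar\xi)$. Thus $u(\xi)-u(\bar\xi)\ge\omega(c_1R)$. Using \eqref{chi}, Lemma \ref{L1} and the boundedness of $\omega$, we deduce
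\begin{equation}\label{force}
I_0\ge ct\Big(1+\int_r^\infty\omega(R)^{p-1}\frac{\dd R}{R^{2+sp}}\Big)\qquad\mbox{if }p\ge2\mbox{ and }4t\le r\le r_0.
\end{equation}

For a small $\kappa=\kappa(N,s,p,\beta)>0$, to be fixed below, consider
\[
\phi(x,y)=\e t\big(t^\kappa+1-3r_1^{-2}(|z|^2+|\theta|^2)\big).
\]
It suffices to show that $u(x)-u(y)\ge\phi$ on $\mathcal D_1$ for some $\e>0$. Suppose not, and let $\e\to0$. Then $\phi-u(x)+u(y)$ has a positive maximum on $\mathcal D_1$, at a pair with
\[
0<u(x)-u(y)<\phi(x,y)\le2\e t.
\]
It follows that $|z|^2+|\theta|^2<\frac23r_1^2$ and, by compactness, that $t\to0$. Put
\[
\phi_1(h)=\phi(x+h,y)-\phi(x,y),\qquad\phi_2(h)=\phi(x,y+h)-\phi(x,y),
\]
and let $\delta=t^{\mu/(4p)}$, $Z=(\e t)^{p-1}t^{-sp}$. Choose $r=t/\delta$ if $p<\frac2{1-s}$, and $r=r_1/10$ otherwise. We split $B_r$ into
\[
E_1=B_{\delta t},\qquad E_2=B_{c_2t^{1+\kappa}}(t\nu/2)\cup B_{c_2t^{1+\kappa}}(-t\nu/2),\qquad E_3=B_r\setminus(E_1\cup E_2),
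\]
with $c_2$ small. By maximality, moving one point or both,
\begin{equation}\label{XY}
X\ge\phi_1\ \mbox{ and }\ -Y\ge\phi_2\ \mbox{ on }E_1\cup E_2,\qquad X-Y\ge-C\e t|h|\ \mbox{ on }B_r.
\end{equation}
For $i=1,2,3$ let $I_i=\int_{E_i}[\cP(X)-\cP(Y)](K-K_r)\dd h$. Here $I_1$ is the lower limit obtained by removing small balls centered at $0$. Let $I_4=F_r(y,u(y))-F_r(y,u(x))$. By the definition of $\phi$ and since $\phi(x,y)>0$,
\[
|\nu\cdot\nabla\phi_i(0)|\ge\e(\kappa t^\kappa-Ct)\ge c\e t^\kappa,\qquad\mbox{and}\quad|\nabla\phi_i|+t|D^2\phi_i|\le C\e\ \mbox{ on }E_1\cup E_2.
\]
So Lemma \ref{L3} applies at $x$ and at $y$, and gives
\begin{equation}\label{sum}
I_0+I_1+I_2+I_3-I_4\le C(\e t)^\beta.
\end{equation}

\smallskip\noindent{\bf Estimate on $I_1$.}
Let $q=\nabla\phi_i(0)$. By Lemma \ref{L1}, on $E_1$,
\[
|\cP(\phi_i(h))-\cP(q\cdot h)|\le C\big(|q\cdot h|+\e|h|^2/t\big)^{p-2}\e|h|^2/t.
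\]
The function $\cP(q\cdot h)$ is odd, $c\e t^\kappa\le|q|\le C\e$, and $|q\cdot h|^{p-2}$ is integrable on spheres. Hence $I_1\ge-CZt^{-\kappa}\delta^{p-sp}$.

\smallskip\noindent{\bf Estimate on $I_2$.}
At $h=t\nu/2$ we have
\[
\phi_i(h)+\phi_i(-h)=\e t^{1+\kappa}\big((\tfrac32)^{1+\kappa}+(\tfrac12)^{1+\kappa}-2\big)+O(\e t^2).
\]
So $\phi_i(h)+\phi_i(-h)\ge c\e t^{1+\kappa}$ on $E_2$ if $c_2$ is small. On $E_2$ we also have $|\phi_i|\le C\e t$ and $K-K_r\ge K/2$. Lemma \ref{L1} gives $I_2\ge cZt^{\kappa(N+p)}$.

\smallskip\noindent{\bf Estimates on $I_3$ and $I_4$.}
We claim that
\begin{equation}\label{34}
I_4-I_3\le\tfrac12I_0+CZt^{\kappa_0}\qquad\mbox{for some }\kappa_0=\kappa_0(s,p)>0.
\end{equation}

\noindent{\sl Case 1: $p\le2$.} Here $\cP$ is H\"older continuous of order $p-1$. By \eqref{XY},
\[
-I_3\le C(\e tr)^{p-1}(\delta t)^{-sp}\le CZt^{\mu/2},\qquad I_4\le C(\e t)^{p-1}r^{-sp}=CZ\delta^{sp}.
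\]

\noindent{\sl Case 2: $2<p<\frac2{1-s}$.} Since $r\delta^{-2sp}\le1$, the mean value theorem gives
\[
-I_3\le C\e tr\,\omega(2r)^{p-2}(\delta t)^{-sp}\le C\e t\,\omega(2r)^{p-2}r^{-sp},\qquad I_4\le C\e t\int_r^\infty\omega(2R)^{p-2}\frac{\dd R}{R^{1+sp}}.
\]
By Young's inequality and \eqref{force},
\[
I_4-I_3\le Ct\int_r^\infty\e R\,\omega(R)^{p-2}\frac{\dd R}{R^{2+sp}}\le\frac{I_0}2+Ct\int_r^\infty\frac{(\e R)^{p-1}}{R^{2+sp}}\dd R=\frac{I_0}2+CZ\delta^{2+sp-p}.
\]

\noindent{\sl Case 3: $p\ge\frac2{1-s}$.} Since $sp<p-1$, we can choose $\gamma$ with
\begin{equation}\label{gam}
0<\gamma<\frac{sp}{p-1},\qquad1+\gamma(p-2)>sp.
\end{equation}
By Lemma \ref{L2}, $-I_3\le C\e t\int_{B_r}|h|^{1+\gamma(p-2)}K(h)\dd h\le C\e t$. Also $I_4\le C\e t$, as $r$ is fixed. This proves \eqref{34}.

\smallskip
If $\kappa$ is small, $I_2$ absorbs the error terms containing $Z$. Then \eqref{sum} becomes
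\[
t+(\e t)^{p-1}t^{-sp+\kappa(N+p)}\le C(\e t)^\beta.
\]
For $\beta=1$ this fails as $\e\to0$. Otherwise (a) holds. By Lemma \ref{L1} the left side is at least $(\e t)^{\beta_1}$, with $\beta_1=\frac{p-1}{1+sp-\kappa(N+p)}$. For small $\kappa$ we have $\beta_1<\beta$, again a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
If the assertion fails for $c=1/j$ for every $j$, a subsequence of the offending pairs converges to some $(x_0,x_0^*)$ with $x_0\in\Omega$ and $x_{0,N}\ge0$. Lemma \ref{L7} excludes $x_{0,N}>0$. Proposition \ref{lin}, after a horizontal translation, excludes $x_{0,N}=0$.
\end{proof}

For Theorem \ref{T1} one case remains. We treat it by a barrier of the type used in \cite{J,YZ}, after proving a scale invariant H\"older estimate.

\begin{lemma}\label{L8}
Let $p\ge\frac2{1-s}$, $f\in C^{0,1}_{loc}$, $0\in\Omega$ and $\mathcal N(0)<\infty$. Then \eqref{hopf} holds at $x_0=0$.
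\end{lemma}

\begin{proof}
We may assume $u(0)=0$. Let $\alpha=\frac{sp}{p-2}\le1$, so that $\alpha(p-1)-sp=\alpha$, and take $\gamma$ as in \eqref{gam}. For small $R$ put
\[
S=S(R)=1+\sup_{\tau\ge R}\tau^{-\alpha}\|u\|_{L^\infty(B_\tau)}.
\]
The function $v=u\mathbf 1_{B_{4R}}$ is a weak solution in $B_{3R}$ of
\[
\Lp v=g(x):=f(u(x))+\int_{|y|>4R}\big[\cP(u(x))-\cP(u(x)-u(y))\big]K(x-y)\dd y.
\]
Since $|u(y)|/|y|\le SR^{\alpha-1}$ for a.e.\ $|y|\ge R$, we have in $B_{3R}$
\[
|g(x)-g(0)|\le C|u(x)|(1+\mathcal N(0))+\frac{C|u(x)|^{p-1}}{R^{sp}}+CR\int_{|y|>4R}\frac{|u|^{p-1}}{|y|}K(y)\dd y\le CS^{p-1}R^\alpha.
\]
The function $v-8SR^{\alpha-2}|x|^2$ attains its maximum over $\overline B_{2R}$ at a point of $B_R$. There Lemma \ref{L3} gives $g\ge-CS^{p-1}R^\alpha$. In the same way, $g\le CS^{p-1}R^\alpha$ at some point of $B_R$. So $|g|\le CS^{p-1}R^\alpha$ in $B_{3R}$, and Lemma \ref{L2} yields
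\begin{equation}\label{sc}
[u]_{C^\gamma(B_R)}\le CS(R)R^{\alpha-\gamma}.
\end{equation}
Suppose that $S(R)\to\infty$ as $R\to0$. Then $\|u\|_{L^\infty(B_R)}\ge S(R)R^\alpha/2$ for some arbitrarily small $R$. For these $R$, \eqref{sc} gives $|u|\ge S(R)R^\alpha/4$ on a fixed fraction of $B_R$. Hence $\mathcal N(0)\ge cS(R)^{p-2}$, which is impossible. So $S$ is bounded.

Let $r$ be small and $B=B_{r/2}(re_N)$. For $x\in B$, we use \eqref{sc} and \eqref{gam} where $|x-y|\le4r$, and $|u(x)|+|u^*(x)|\le Cr^\alpha$ and $\mathcal N(0)<\infty$ elsewhere. We find
\begin{equation}\label{wt}
\int_{\R^N}\big(|u(x)-u(y)|+|u^*(x)-u^*(y)|\big)^{p-2}\min\Big\{1,\frac{|x-y|}r\Big\}K(x-y)\dd y\le C.
\end{equation}
Take $\eta\in C_c^\infty(B)$ with $0\le\eta\le1=\eta(re_N)$ and $|\nabla\eta|\le C/r$. Let $w=u-u^*$, and use $\varphi=(\e r\eta-w)_+\mathbf 1_B$ in \eqref{id}.

Where $\varphi>0$ we have $0\le w\le\e r$. So the left side of \eqref{id} is at least $-C\e r\int\varphi$. The integral containing $\mathcal B$ is at most
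\[
C\e r\int\varphi\dd x\int_{\R^N}\frac{r^{sp}+|u(y)|^{p-2}}{(r+|y|)^{N+sp}}\dd y\le C\e r\int\varphi\dd x.
\]
If $x,y\in\R^N_+$ and $\varphi(x)>\varphi(y)$, then $w(x)-w(y)\le\e r(\eta(x)-\eta(y))$. By \eqref{wt}, the positive part of $\mathcal A$ contributes at most $C\e r\int\varphi$. Finally, let $E$ be the set in the proof of Lemma \ref{L4}. For $y\in E$ and $\varphi(x)>0$ we have $\varphi(y)=0$, $\mathcal A\le-c$ and $K(x-y)-K(x-y^*)\ge cr$.

Altogether $cr\int\varphi\le C\e r\int\varphi$. For a small $\e$ independent of $r$, this gives $\varphi=0$. Hence $w(re_N)\ge\e r$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
The strict inequality is contained in Lemma \ref{L7}. If $p<\frac2{1-s}$, then (a) holds with $\beta=1$, and Theorem \ref{T2} gives \eqref{hopf}. Let $p\ge\frac2{1-s}$, and translate so that $x_0=0$. If $\mathcal N(0)<\infty$, we use Lemma \ref{L8}. If $\mathcal N(0)=\infty$, lower semicontinuity shows that (c) holds when $\zeta$ is supported close to $0$. Then Proposition \ref{lin} applies.
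\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{P}]
Both examples depend only on $x_N$. Integrating out the other variables reduces them to $N=1$, up to a positive factor. For $0<|x|<\frac14$, the principal value $g(x)=\int_\R\cP(u(x)-u(y))K(x-y)\dd y$ converges locally uniformly and represents $\Lp u$. Put $\sigma=\gamma(p-1)-sp$.

(i) For $0<x<\frac14$ let $v(y)=\min\{y_+,1/x\}^\gamma$. By scaling,
\[
x^{-\sigma}\big(g(x)-g(-x)\big)={\rm p.v.}\int_\R\big[\cP(1-v(y))K(1-y)+v(y)^{p-1}K(1+y)\big]\dd y.
\]
For $y>2$ the integrand is $O(y^{-1-sp}+y^{\sigma-2})$. Near $y=1$ its even part about $1$ is $O(1+|y-1|^{p-1-sp})$. So dominated convergence applies as $(x,\gamma)\to(0,1)$, with limit profile $v=y_+$. For this profile the first term has zero principal value on $(0,2)$. Shifting its remaining parts, we find that the limit equals
\[
\int_0^\infty\big[1+y^{p-1}-(1+y)^{p-1}\big]K(1+y)\dd y,
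\]
which is positive since $p<2$. Thus $\Lp u\ge\Lp u^*$ for small $x>0$ and $\gamma$ close to $1$, while $u-u^*=x^\gamma$.

(ii) Let $\gamma=1/\beta$ and $u(x)=\sgn(x)\min\{|x|,1\}^\gamma$. Then $\gamma>1$ and $\sigma>1$. For $0<x<\frac14$, the region $|y|<2x$ contributes a constant multiple of $x^\sigma$ to $g(x)$. The contribution of $|y|>2x$ has derivative bounded by $C\big(x^{\sigma-1}+\int_{2x}^1y^{\sigma-2}\dd y+1\big)\le C$. It tends to $0$ with $x$, because $u$ is odd. So $g$ extends to an odd Lipschitz function on $\Omega=(-\frac14,\frac14)$.

The equation $\Lp u=g$ holds across $0$. Indeed, the part of a smooth test function cut off to $|x|<\delta$ contributes at most $C\delta\int\min\{|h|,1\}^{p-1}\min\{|h|/\delta,1\}K(h)\dd h$, which tends to $0$ with $\delta$. Hence (H) holds with $f(a)=g(\sgn(a)|a|^\beta)$, extended by constants. Here $u-u^*=2x^\gamma$ for small $x>0$.
\end{proof}

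\section{Applications}\label{S5}

We now move the plane. To continue it we balance a Hardy term against a nonlocal term, an idea used by Xu--Yang \cite{XY} in a ball. The strict sign of the derivative comes from Theorem \ref{T2}.

\begin{proof}[\bf Proof of Theorem \ref{T3}]
Let $\Sigma_\tau=\{x_N>\tau\}$, $u_\tau(x)=u(x',2\tau-x_N)$ and $w_\tau=u_\tau-u$. Define
\[
\tau_0=\inf\{\tau\ge0:\ w_{\tau'}\ge0\mbox{ in $\Sigma_{\tau'}$ for all }\tau'\ge\tau\}<\infty.
\]
Since $w_\tau$ depends continuously on $\tau$ in $L^1$, we have $w_{\tau_0}\ge0$ in $\Sigma_{\tau_0}$. Below, the local results are applied in the intersection of $\Omega$ with its mirror image.

\smallskip\noindent{\sl Step 1: $w_\tau\not\equiv0$ if $\tau\ge\tau_0$ and $\tau>0$.}
Suppose $u\equiv u_\tau$. Reflecting the inequalities known for $\tau'>\tau$, we get $u\ge u_{\tau'}$ in $\Sigma_{\tau'}$ for every $\tau'<\tau$. Moreover $u\not\equiv u_{\tau'}$, since otherwise $u$ would be periodic. By Lemma \ref{L7}, $u$ is strictly increasing in $x_N$ on $\Omega\cap\{x_N<\tau\}$. But on almost every vertical section $(-a,a)$ of $\Omega$, the function $u=u_\tau$ vanishes for $x_N<2\tau-a$. This is a contradiction.

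\smallskip\noindent{\sl Step 2: $\tau_0=0$.}
Suppose $\tau_0>0$, and let $\tau<\tau_0$ be close to $\tau_0$. The function $\varphi=(w_\tau)_-\mathbf 1_{\Sigma_\tau}$ belongs to $W_0^{s,p}(\Omega\cap\Sigma_\tau)$ by \cite[Lemma 3.1]{YZ}. So it is a test function for both $u$ and $u_\tau$. We use \eqref{id} in $\Sigma_\tau$, with $(u_\tau,u)$ in place of $(u,u^*)$. By Lemma \ref{L1},
\[
\mathcal A\le-c(\varphi(x)-\varphi(y))^{\bar\mu}\ \mbox{ if }\varphi(x)>\varphi(y),\qquad\mathcal B\le-c\varphi(x)^{\bar\mu}\ \mbox{ if }\varphi(x)>0.
\]
By Step 1 and continuity in $L^1$, we have $w_\tau\ge c$ on at least half of a fixed compact subset of $\Sigma_{\tau_0}$ of positive measure. For $y$ in that half and $\varphi(x)>0$, we have $\mathcal A\le-c$, and the difference of the two kernels is at least $c(x_N-\tau)$. Therefore
\[
\iint_{\R^{2N}}|\varphi(x)-\varphi(y)|^{1+\bar\mu}K(x-y)\dd x\dd y+\int_{\Sigma_\tau}\Big(x_N-\tau+\frac{\varphi^{\bar\mu}}{(x_N-\tau)^{sp}}\Big)\varphi\dd x\le C\int\varphi^{1+\beta}\dd x.
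\]
Here the terms of the double integral which involve the reflected kernel have been bounded by $C\int\varphi^{1+\bar\mu}(x_N-\tau)^{-sp}\dd x$.

The bracket is at least $\varphi^{\bar\mu/(1+sp)}$. By (a), it dominates $C\varphi^\beta$ where $\varphi\le2\delta$, for some $\delta>0$ independent of $\tau$. So the double integral is at most $C|\{\varphi>2\delta\}|$. If this measure is positive, the double integral is also at least
\[
c\,\delta^{1+\bar\mu}\,|\{\varphi>2\delta\}|\,|\{\varphi>\delta\}|^{-sp/N}.
\]
As $\tau\to\tau_0$ we have $|\{\varphi>\delta\}|\to0$. It follows that $|\{\varphi>2\delta\}|=0$, and then $\varphi=0$, for all $\tau$ close to $\tau_0$. This contradicts the definition of $\tau_0$.

\smallskip
The same argument in the direction $-e_N$ gives $u=u^*$. Given $x\in\Omega\cap\R^N_+$, take $\tau=x_N$. By Step 1, Theorem \ref{T2} applies to $u_\tau$ and the hyperplane $\partial\Sigma_\tau$. It gives $u(\xi+re_N)-u(\xi)\le-cr$ for $\xi$ near $x$ and small $r>0$. This proves the bound on $\partial_Nu$. Finally, $u$ is nonnegative and strictly decreasing in $|x_N|$ on each vertical section, so $u>0$ in $\Omega$.
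\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{Cor}]
If $x_i\neq0$, Theorem \ref{T3} in the direction $e_i$ shows that the difference quotients of $u$ at $x$ in this direction stay away from $0$. In a ball, the theorem applies in every direction.
\end{proof}

\end{document}
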